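\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ST}{\mu_{ST}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Lattice points and Frobenius angles]{On the discrepancy of lattice points on the three-sphere and of Frobenius angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three classical equidistribution problems in which Deligne's bound gives the discrepancy exponent $1/4$, and improve this exponent in each of them. For odd $n$ we prove that the integer points on the sphere $x_1^2+x_2^2+x_3^2+x_4^2=n$ have spherical cap discrepancy $O(n^{-2/7+\epsilon})$. A corresponding result holds for every positive definite integral quaternary form. In Birch's Sato--Tate law for all elliptic curves over $\F_q$, the error term $O(q^{-1/4})$ of Banks--Shparlinski and Murty--Prabhu is replaced by $O(q^{-4/13+\epsilon})$. The same estimate is obtained for Kloosterman sums in characteristics $2$ and $3$, sharpening a result of Niederreiter from 1991.
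\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many arithmetic families of angles are equidistributed with respect to the Sato--Tate measure. Examples are the angles between a fixed direction and the lattice points on a sphere in $\R^4$ \cite{Mal,Po}, the Frobenius angles of elliptic curves over a finite field \cite{Bi}, and the angles of Kloosterman sums \cite{Ka}.

The standard way to measure the rate of convergence is the same in all three cases. If the family has about $n$ members, then by the work of Deligne its $k$-th normalized Weyl sum is $O(kn^{-1/2+\epsilon})$. An inequality of Erd\H{o}s--Tur\'an type bounds the discrepancy by $K^{-1}+Kn^{-1/2+\epsilon}$, and the best choice of $K$ gives $n^{-1/4+\epsilon}$. See \cite{BS,FLX,MP,Ni} for finite fields and \cite{LPS} for the Weyl sums on the sphere.

Our purpose is to pass the exponent $1/4$. In the cases treated here the $k$-th Weyl sum is a Fourier coefficient of a cusp form whose weight grows with $k$. We split this form into a short combination of Poincar\'e series and a remainder of small norm, and use Deligne's bound for the remainder only. The coefficients of the Poincar\'e series are given by an exact formula, in which the sum over the weight produces cancellation.

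\section{Main results}

Let $d\ST=\frac{2}{\pi}\sin^2\theta\,d\theta$ be the Sato--Tate measure on $[0,\pi]$.

Consider a lattice $\Lambda\subset\R^4$ on which $|x|^2$ takes integer values. Every positive definite integral quaternary form arises in this way. Put
\begin{equation*}
\Lambda':=\{y\in\R^4:\ 2x\cdot y\in\Z\text{ for all }x\in\Lambda\}
\end{equation*}
and fix an integer $N\geq3$ such that $N|y|^2\in\Z$ for all $y\in\Lambda'$. Let $r_\Lambda(n)$ be the number of $x\in\Lambda$ with $|x|^2=n$. Given $\xi\in S^3$, we write $\theta_x\in[0,\pi]$ for the angle between $x$ and $\xi$. The cap $\theta_x\leq\phi$ occupies the proportion $\ST([0,\phi])$ of the sphere.

\begin{thm}\label{thm:sphere}
For $(n,N)=1$, uniformly in $\xi\in S^3$ and $\phi\in[0,\pi]$,
\begin{equation}
\#\{x\in\Lambda:\ |x|^2=n,\ \theta_x\leq\phi\}=r_\Lambda(n)\ST([0,\phi])+O_{\Lambda,\epsilon}(n^{5/7+\epsilon}).
\end{equation}
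\end{thm}

For $\Lambda=\Z^4$ we can take $N=4$, and $r_\Lambda(n)\geq8n$ for odd $n$ by Jacobi's formula.

\begin{cor}
For odd $n$ the spherical cap discrepancy of the set $\{x/\sqrt n:\ x\in\Z^4,\ |x|^2=n\}$ is $O(n^{-2/7+\epsilon})$.
\end{cor}

The error for an individual cap is sensitive to the Diophantine nature of its centre, a phenomenon studied by Magyar \cite{Mag}. We know of no earlier estimate below $n^{3/4}$ that is valid for all centres. One ingredient of our proof, the estimation of the Petersson norm of a theta series by counting pairs of lattice points, is familiar from the work of Steiner \cite{St} and of Khayutin and Steiner \cite{KS} on sup-norms.

We turn to finite fields. Let $q$ be a power of a prime $p$. For an elliptic curve $E/\F_q$ write $\#E(\F_q)=q+1-2\sqrt q\cos\theta_E$, and set
\begin{equation}
\mu_q:=\frac1q\sum_{E}\frac{\delta_{\theta_E}}{\#\Aut E},
\end{equation}
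the sum being over $\F_q$-isomorphism classes. This is a probability measure. For $p>3$ it is the distribution of $\theta_E$ over all nonsingular curves $y^2=x^3+ax+b$. Further, let $\nu_q$ be the distribution of the angles $\theta_a$ defined by
\begin{equation}
\Kl_q(a):=\sum_{x\in\F_q^{\times}}\exp\left(\frac{2\pi i}{p}\Tr(x+a/x)\right)=2\sqrt q\cos\theta_a,\quad a\in\F_q^{\times}.
\end{equation}
The discrepancy $\mathcal{D}(\nu)$ of a measure $\nu$ is the supremum of $|\nu(I)-\ST(I)|$ over all intervals $I\subset[0,\pi]$.

\begin{thm}\label{thm:birch}
For every prime power $q$,
\begin{equation}
\mathcal{D}(\mu_q)\ll_\epsilon q^{-4/13+\epsilon}.
\end{equation}
If $q$ is a power of $2$ or $3$, then also $\mathcal{D}(\nu_q)\ll_\epsilon q^{-4/13+\epsilon}$.
\end{thm}

Theorem \ref{thm:birch} should be compared with the following results:
\begin{itemize}
\item $\mathcal{D}(\mu_p)\to0$, due to Birch \cite{Bi} (1968);
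\item $\mathcal{D}(\nu_q)\to0$, due to Katz \cite{Ka} (1988);
\item $\mathcal{D}(\nu_q)\ll q^{-1/4}$, due to Niederreiter \cite{Ni} (1991);
\item $\mathcal{D}(\mu_q)\ll q^{-1/4}$, due to Banks and Shparlinski \cite{BS} (2009) for prime fields and to Murty and Prabhu \cite{MP} (2019) for prime powers.
\end{itemize}
In a different direction, Ma \cite{Ma} showed that Birch's law persists for traces in intervals of length $p^{\epsilon}$.

\begin{thm}\label{thm:conditional}
Let $1/2\leq\beta<1$. Suppose that there is a constant $A$ such that
\begin{equation}\label{eq:hyp}
L(\beta+iv,\chi_d)\ll_\epsilon|d|^{\epsilon}(1+|v|)^A
\end{equation}
for all negative fundamental discriminants $d$ and real $v$. Then Theorem \ref{thm:birch} holds with $(5-2\beta)/(14-4\beta)$ in place of $4/13$.
\end{thm}

Thus the Lindel\"of hypothesis gives the exponent $1/3$. The zero-free half-plane $\Re s>7/8$ stated in the recent preprint \cite{OAI} implies \eqref{eq:hyp} for every $\beta>7/8$, and so gives the exponent $13/42$. That preprint is not used in any of our proofs.

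The plan of the proof of Theorems \ref{thm:birch} and \ref{thm:conditional} is borrowed from the prime geodesic theorem. Theorem \ref{thm:traces} below is a holomorphic counterpart of an estimate of Luo and Sarnak \cite{LS}, which rests on a method of Iwaniec \cite{I1}. The Petersson formula was applied to traces in a single weight by Petrow \cite{Pe}. The treatment of short sums of class numbers originates with Bykovskii \cite{By}, and the two ingredients were put together by Soundararajan and Young \cite{SY}. Acosta Reche \cite{AR} improved their result by means of the quadratic large sieve, and also computed the effect of a zero-free half-plane. He applies the large sieve through a zero-density theorem, whereas we apply it to a sixth moment.

\begin{rem}
The measures $\mu_q$ and, for $p\leq3$, $\nu_q$ are supported on $O(\sqrt q)$ points. Likewise, the angles $\theta_x$ take $O(\sqrt n)$ values if $\xi$ is proportional to a fixed lattice vector. So none of the discrepancy exponents can exceed $1/2$. Whether $1/2$ is the true exponent remains open.
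\end{rem}

\section{Notations and tools}

We write $e(x)=\exp(2\pi ix)$, and $\tau(n)$, $\sigma_1(n)$ for the number and the sum of the divisors of $n$. The small number $\epsilon>0$ may change from line to line. Implied constants may depend on $\epsilon$, $\Lambda$, $N$ and on the constants in \eqref{eq:hyp}. The functions
\begin{equation*}
U_j(\theta):=\frac{\sin((j+1)\theta)}{\sin\theta},\quad j\geq0,
\end{equation*}
are orthonormal with respect to $\ST$.

Throughout, $\chi$ is the primitive character modulo $\ell\in\{1,3,4\}$. It is real, and it is odd if $\ell>1$. Put $\delta_\chi=1$ if $\ell=1$ and $\delta_\chi=0$ otherwise. For $\ell\mid c$ let
\begin{equation*}
S_\chi(m,n;c):=\sum_{xy\equiv1\Mod{c}}\chi(x)e\left(\frac{mx+ny}{c}\right).
\end{equation*}
The subscript is omitted when $\ell=1$.

\begin{lem}[Weil's bound, {\cite[Corollary~11.12]{IK}}]
We have
\begin{equation}\label{eq:weil}
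S_\chi(m,n;c)\ll\tau(c)(n,c)^{1/2}c^{1/2}.
\end{equation}
\end{lem}

The case $\ell>1$ reduces to $\ell=1$ on expanding $\chi(x)$ in additive characters. We use \eqref{eq:weil} together with the inequality $\sum_{c\leq C}(n,c)\leq C\tau(n)$.

Let $\mathcal{H}_k$ be the set of normalized newforms in $S_k(\Gamma_0(\ell),\chi)$. It is an orthogonal basis of this space, and it is empty unless $\chi(-1)=(-1)^k$. The Hecke eigenvalues $\lambda_f(n)$ are normalized so that Deligne's bound \cite{De} reads $|\lambda_f(n)|\leq\tau(n)$. Set
\begin{equation*}
\mathcal{T}_k(n):=\sum_{f\in\mathcal{H}_k}\lambda_f(n),\qquad w_f:=\frac{\Gamma(k)}{(4\pi)^{k-1}\langle f,f\rangle}.
\end{equation*}

\begin{lem}[Petersson's formula, {\cite[Proposition~14.5]{IK}}]\label{lem:petersson}
For $k\geq3$ with $\chi(-1)=(-1)^k$,
\begin{equation*}
\sum_{f\in\mathcal{H}_k}\frac{w_f}{k-1}\overline{\lambda_f(m)}\lambda_f(n)=\delta_{m,n}+2\pi i^{-k}\sum_{\ell\mid c}\frac{S_\chi(m,n;c)}{c}J_{k-1}\left(\frac{4\pi\sqrt{mn}}{c}\right).
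\end{equation*}
\end{lem}

\begin{lem}[Spectral large sieve, {\cite[Theorem~2]{DI}, \cite[Proposition~4.7]{Dr}}]\label{lem:DI}
For $K,Y\geq1$ and any complex numbers $a_r$,
\begin{equation*}
\sum_{3\leq k\leq K}\sum_{f\in\mathcal{H}_k}w_f\Bigl|\sum_{r\leq Y}a_r\lambda_f(r)\Bigr|^2\ll Y^{\epsilon}(K^2+Y)\sum_{r\leq Y}|a_r|^2.
\end{equation*}
\end{lem}

\begin{lem}[Quadratic large sieve, {\cite[Corollary~3]{HB}}]\label{lem:HB}
For $X,Y\geq1$, with $d$ running over fundamental discriminants,
\begin{equation*}
\sum_{|d|\leq X}\Bigl|\sum_{r\leq Y}a_r\chi_d(r)\Bigr|^2\ll(XY)^{\epsilon}(X+Y)Y\max_r|a_r|^2.
\end{equation*}
\end{lem}

Let $H(\cdot)$ be the Hurwitz class number. When $n$ is given and $|t|\leq2\sqrt n$, we define $\theta_t\in[0,\pi]$ by $t=2\sqrt n\cos\theta_t$.

\begin{lem}[Eichler--Selberg formula, {\cite[Theorem~2.2]{SV}}]\label{lem:ES}
For $\ell\mid n$ and $k\geq2$,
\begin{multline*}
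\sum_{t^2<4n}\chi(t)H(4n-t^2)U_{k-2}(\theta_t)=\\
2\delta_\chi\delta_{k,2}\sigma_1(n)-2\sqrt n\,\mathcal{T}_k(n)+O(\sqrt n\,\tau(n)+k).
\end{multline*}
\end{lem}

Here the scalar and hyperbolic terms have been put into the error. In the general formula the elliptic term with trace $t$ carries a sum of $\chi(x)$ over roots of $x^2-tx+n$ modulo $\ell$. As $\ell\mid n$, the only possible invertible root is $x\equiv t$. If $(t,\ell)=1$, then $t^2-4n$ is prime to $\ell$, so the weight is exactly $\chi(t)$. When $\chi(-1)\neq(-1)^k$, the left-hand side vanishes by the symmetry $t\mapsto-t$.

\section{Sums over the weight}

Call a smooth function $g$ \emph{admissible} if it is supported in $[1/2,2]$ and $g,g',g''\ll1$.

For $T\geq8$, $k\geq T/2$ and $0<x\leq T/20$ we have
\begin{equation}\label{eq:smallx}
|J_{k-1}(x)|\leq\frac{(x/2)^{k-1}}{(k-1)!}\leq\left(\frac{2ex}{T}\right)^{k-1}\ll2^{-k}\frac{x}{T}.
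\end{equation}

\begin{lem}\label{lem:bessel}
Suppose that $\sum_{c\leq C}|s(c)|\leq ZC^{3/2+\epsilon}$ for all $C\geq1$. For admissible $g$, $T\geq8$, $Y>0$ and real $\psi$,
\begin{equation*}
\sum_kg\left(\frac kT\right)(k-1)e^{ik\psi}\sum_{c=1}^{\infty}\frac{s(c)}{c}J_{k-1}\left(\frac Yc\right)\ll ZT\left(\frac YT\right)^{1/2+\epsilon}.
\end{equation*}
The same holds if the terms are multiplied by $i^{-k}$ and the parity of $k$ is fixed.
\end{lem}
\begin{proof}
Two summations by parts show that for $|u|\leq\pi$
\begin{equation*}
\sum_kg(k/T)(k-1)e^{iku}\ll T^2(1+T|u|)^{-2}.
\end{equation*}
So the $L^1$-norm of this periodic function is $O(T)$. Now use the representation
\begin{equation*}
J_{k-1}(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ix\sin u-i(k-1)u}du
\end{equation*}
for $x>T/20$, and \eqref{eq:smallx} otherwise. This gives
\begin{equation*}
\sum_kg(k/T)(k-1)e^{ik\psi}J_{k-1}(x)\ll T\min(1,x/T).
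\end{equation*}
It remains to put $x=Y/c$ and to sum over $c$ in dyadic ranges. The last claim is obtained by shifting $\psi$ by multiples of $\pi/2$.
\end{proof}

Fix a smooth even function $\eta\geq0$ of integral $1$ supported in $[-1,1]$. For $0\leq\phi\leq\pi$ let $F_\phi$ be the characteristic function of $[-\phi,\phi]+2\pi\Z$, and put
\begin{equation*}
F_{\phi,K}(\theta):=\int_{\R}F_\phi(\theta-u/K)\eta(u)du.
\end{equation*}
On $[0,\pi]$ the difference $F_\phi-F_{\phi,K}$ has total variation $O(1)$ and vanishes for $|\theta-\phi|>1/K$.

\begin{lem}\label{lem:smoothing}
Let $\nu$ be a signed measure on $[0,\pi]$ of total variation $O(n^2)$. Let $W_k:=\int U_{k-2}\,d\nu$ and $\kappa\in\{0,1\}$. Suppose that
\begin{equation}\label{eq:weylsums}
\sum_{k\geq3}g(k/T)e^{ik\psi}W_k\ll n^{1/2+\epsilon}\bigl(T^{5/4}n^{1/8}+\kappa T^{7/4}\bigr)
\end{equation}
for admissible $g$, real $\psi$ and $1\leq T\leq\sqrt n$. Then for $1\leq K\leq n^{1/3}$,
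\begin{equation*}
\int F_{\phi,K}\,d\nu=W_2\int F_{\phi,K}\,d\ST+O\left(n^{1/2+\epsilon}\bigl(K^{1/4}n^{1/8}+\kappa K^{3/4}\bigr)\right).
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $n$ is large. The Fourier coefficients of $F_{\phi,K}$ are $c_0=\phi/\pi$ and
\begin{equation*}
c_j=\frac{\sin j\phi}{\pi j}\,\hat\eta\left(\frac jK\right),\qquad\hat\eta(y):=\int_{\R}\eta(u)\cos(uy)du.
\end{equation*}
Since $2\cos j\theta=U_j(\theta)-U_{j-2}(\theta)$ for $j\geq1$, where $U_{-1}=0$, we get
\begin{equation*}
\int F_{\phi,K}\,d\nu=\sum_{k\geq2}(c_{k-2}-c_k)W_k.
\end{equation*}
The term $k=2$ is the main term. Each term with $3\leq k\leq16$ is bounded by \eqref{eq:weylsums} with a suitable $g$. To the other terms we apply a smooth dyadic partition of unity $\omega(k/T)$ with $T\geq8$.

The pieces with $T>Kn^{\epsilon}$ contribute $O(1)$, because $W_k\ll kn^2$ and $\hat\eta$ decays rapidly. For $j\in\{0,2\}$ the function
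\begin{equation*}
y\mapsto\omega(y)\frac{T}{Ty-j}\,\hat\eta\left(\frac{Ty-j}{K}\right)
\end{equation*}
is admissible. Hence each remaining piece is $T^{-1}$ times a bounded combination of four sums \eqref{eq:weylsums} with $\psi=\pm\phi$. Summing over $T\leq Kn^\epsilon$ finishes the proof.
\end{proof}

\section{Approximation of theta series}

In this section $k\geq4$ is even and $\Gamma:=\pm\Gamma(N)$.

\subsection{Poincar\'e series}

For each cusp $\fa$ of $\Gamma$ choose $\gamma_\fa\in SL_2(\Z)$ with $\gamma_\fa\infty=\fa$, taking the identity for $\fa=\infty$. For $G\in S_k(\Gamma)$ write
\begin{equation*}
(G|_k\gamma_\fa)(z)=\sum_{r}a^{\fa}_G(r)r^{(k-1)/2}e(rz),\qquad a_G:=a_G^{\infty}.
\end{equation*}
Here and below in this section $r$ and $s$ run over the positive elements of $N^{-1}\Z$. We normalize the inner product by
\begin{equation*}
\|G\|^2:=\frac{(4\pi)^{k-1}}{N(k-2)!}\int_{\Gamma\backslash\mathbf{H}}|G(z)|^2y^{k-2}dx\,dy.
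\end{equation*}
The Poincar\'e series $P^{\fa}_{k,r}$ is determined by $\langle G,P^{\fa}_{k,r}\rangle=a_G^{\fa}(r)$. By the usual unfolding \cite[Chapter~3]{I2}, its $s$-th coefficient at the cusp $\fb$ equals
\begin{equation}\label{eq:poincare}
\delta_{\fa,\fb}\delta_{r,s}+\frac{2\pi i^{-k}}{N}\sum_{c=1}^{\infty}\frac{S_{\fa\fb}(r,s;c)}{c}J_{k-1}\left(\frac{4\pi\sqrt{rs}}{c}\right).
\end{equation}
In this formula $S_{\fa\fb}(r,s;c)$ is the sum of $e((ra+sd)/c)$ over those $a,d$ modulo $Nc$ for which $\gamma_\fa^{-1}\Gamma\gamma_\fb$ contains a matrix $\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)$. It does not depend on $k$.

\begin{lem}
For $C\geq1$,
\begin{equation}\label{eq:genkl}
\sum_{c\leq C}|S_{\fa\fb}(r,s;c)|\ll\tau(Ns)C^{3/2+\epsilon}.
\end{equation}
\end{lem}
\begin{proof}
The set $\gamma_\fa^{-1}\Gamma\gamma_\fb$ consists of two residue classes modulo $N$. For each class compatible with $c$, the conditions on $a,d$ have the form
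\begin{equation*}
a\equiv a_0,\ d\equiv d_0\Mod{N},\qquad ad\equiv1+b_0c\Mod{Nc}.
\end{equation*}
Write $c=c'c''$ with $c'\mid N^{\infty}$ and $(c'',N)=1$. By the Chinese remainder theorem, the sum over a class is the product of a sum modulo $Nc'$ with at most $N^2c'$ terms and of $S(uNr,uNs;c'')$, where $(u,c'')=1$. By \eqref{eq:weil}, the left-hand side of \eqref{eq:genkl} is therefore
\begin{equation*}
\ll\tau(Ns)\sum_{c'\mid N^{\infty}}c'(C/c')^{3/2+\epsilon}\ll\tau(Ns)C^{3/2+\epsilon}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:norm}
Let $G\in S_k(\Gamma)$. For integers $n\geq1$ prime to $N$,
\begin{equation}\label{eq:deligne}
a_G(n)\ll\tau(n)\|G\|.
\end{equation}
If $k\leq2T$, then
\begin{equation}\label{eq:norm}
\|G\|^2\leq\sum_{\fa}\Bigl(\sum_{s\leq2T}|a^{\fa}_G(s)|^2+\sum_{s>2T}e^{-4s}|a^{\fa}_G(s)|^2\Bigr).
\end{equation}
\end{lem}
\begin{proof}
The map $G(z)\mapsto G(Nz)$ identifies $S_k(\Gamma)$ with the space of cusp forms for $\Gamma_0(N^2)\cap\Gamma_1(N)$. There the normalized Hecke operator $T_n$ is normal, so its norm is at most $\tau(n)$ by \cite{De}. Since $(n,N)=1$,
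\begin{equation*}
a_G(n)=a_{T_nG}(1)=\langle T_nG,P^{\infty}_{k,1}\rangle.
\end{equation*}
Moreover, $\|P^{\infty}_{k,1}\|\ll1$ by \eqref{eq:poincare}, \eqref{eq:genkl} and the bound $|J_{k-1}(x)|\leq x$. This proves \eqref{eq:deligne}.

The images under the matrices $\gamma_\fa$ of the region $-1/2\leq x\leq N-1/2$, $y\geq\sqrt3/2$ cover a fundamental domain of $\Gamma$. Parseval's identity gives
\begin{equation*}
\|G\|^2\leq\sum_{\fa}\sum_s|a_G^{\fa}(s)|^2\frac{1}{(k-2)!}\int_{2\pi\sqrt3s}^{\infty}u^{k-2}e^{-u}du.
\end{equation*}
The weight of $|a_G^{\fa}(s)|^2$ is at most $\min(1,2^{k-1}e^{-\pi\sqrt3s})$, and \eqref{eq:norm} follows.
\end{proof}

\subsection{Lattice points in thin bands}

Let $\Delta_x:=|x|\sin\theta_x$ be the distance from $x$ to the axis $\R\xi$. Covering a cylinder by unit balls, we see that for $\rho>0$ and $R\geq1$
\begin{equation}\label{eq:tube}
\#\{x\in\Lambda':\ 0<|x|\leq\rho,\ \Delta_x\leq R\}\ll\rho R^3.
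\end{equation}

\begin{lem}\label{lem:band}
Let $T\geq8$, $x\in\Lambda'$ and $0<|x|^2\leq2T$. Then, uniformly in $\xi$,
\begin{equation*}
\#\{y\in\Lambda':\ |y|=|x|,\ |\theta_y-\theta_x|\leq1/T\}\ll T^{\epsilon}(1+\Delta_x).
\end{equation*}
\end{lem}
\begin{proof}
Put $R:=1+\Delta_x$, so that $R\ll\sqrt T$. For $|\theta-\theta_x|\leq1/T$ we have $|x||\sin\theta|\leq R$. Hence every $y$ in our set satisfies $\Delta_y\leq R$ and $|(y-x)\cdot\xi|\leq R/T$. Consequently, for all $v\in\R^4$,
\begin{equation*}
|v\cdot(y-x)|\leq\|v\|_*:=\frac RT|v\cdot\xi|+2R\,|v-(v\cdot\xi)\xi|.
\end{equation*}
The unit ball of the norm $\|\cdot\|_*$ has volume $\asymp TR^{-4}$. Let $m_1\leq\dots\leq m_4$ be the successive minima of the lattice $2\Lambda$ for this norm, attained at independent vectors $v_1,\dots,v_4$. A fixed basis of $2\Lambda$ shows that $m_4\ll R$. By Minkowski's second theorem,
\begin{equation*}
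m_1m_2\leq(m_1m_2m_3m_4)^{1/2}\ll R^2T^{-1/2}\ll R.
\end{equation*}
So the pair of integers $(v_1\cdot(y-x),v_2\cdot(y-x))$ takes at most $(2m_1+1)(2m_2+1)\ll R$ values. In other words, the points $y$ lie on $O(R)$ affine planes of dimension two.

Suppose that one of these planes contains at least three of the points. They are not collinear, since they lie on a sphere. Thus the vectors of $\Lambda'$ parallel to the plane form a lattice with a basis $e_1,e_2$ of length $O(\sqrt T)$. If $y_0$ is one of the points, the others correspond to integer solutions of
\begin{equation*}
N|y_0+u_1e_1+u_2e_2|^2=N|x|^2.
\end{equation*}
This equation has integer coefficients of size $O(T)$ and a positive definite quadratic part. Completing squares turns it into $X^2+aY^2=b$ with positive integers $a,b\ll T^{O(1)}$. The last equation has at most $6\tau(b)\ll T^{\epsilon}$ solutions.
\end{proof}

\subsection{Removing the points near the axis}

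The function $|x|^{k-2}U_{k-2}(\theta_x)$ is a homogeneous harmonic polynomial in $x$. For $h\in\Lambda'/\Lambda$ consider
\begin{equation*}
\Theta_{k,h}(z):=\sum_{x\in h+\Lambda}|x|^{k-2}U_{k-2}(\theta_x)e(|x|^2z),\qquad\Theta_k:=\Theta_{k,0}.
\end{equation*}
According to \cite[Chapter~10]{I2}, we have $\Theta_k\in S_k(\Gamma)$, and for even $k$
\begin{gather*}
\Theta_{k,h}(z+1)=e(|h|^2)\Theta_{k,h}(z),\\
z^{-k}\Theta_{k,h}(-1/z)=-[\Lambda':\Lambda]^{-1/2}\sum_{h'\in\Lambda'/\Lambda}e(2h\cdot h')\Theta_{k,h'}(z).
\end{gather*}
Both transformation matrices are unitary and independent of $k$. Therefore
\begin{equation}\label{eq:thetacoef}
a^{\fa}_{\Theta_k}(s)=\sum_{x\in\Lambda',\ |x|^2=s}\frac{\omega_\fa(x)}{|x|}U_{k-2}(\theta_x),
\end{equation}
where $|\omega_\fa(x)|\leq1$ and $\omega_\fa$ does not depend on $k$. The function $\omega_\infty$ is the characteristic function of $\Lambda$.

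Points close to the axis can make these coefficients as large as $k$. We remove them by means of Poincar\'e series. For $M>0$ let
\begin{gather*}
\mathcal{A}:=\{x\in\Lambda':\ 0<|x|\leq M,\ \Delta_x\leq1\},\\
P_k:=\sum_{\fa}\sum_{x\in\mathcal{A}}\frac{\omega_\fa(x)}{|x|}U_{k-2}(\theta_x)P^{\fa}_{k,|x|^2}.
\end{gather*}

\begin{lem}\label{lem:approx}
For $T\geq8$ and $0<M\leq\sqrt T/1000$,
\begin{equation}\label{eq:approx}
\sum_{\substack{T/2\leq k\leq2T\\k\ \mathrm{even}}}\|\Theta_k-P_k\|^2\ll\frac{T^{3+\epsilon}}{M}.
\end{equation}
\end{lem}
\begin{proof}
We apply \eqref{eq:norm} to $\Theta_k-P_k$. By \eqref{eq:tube}, the absolute values of the coefficients in the definition of $P_k$ add up to $O(T^{1+\epsilon})$. For $s>2T$ the Fourier coefficients of $\Theta_k$ and $P_k$ are $O(s^3)$, by \eqref{eq:thetacoef}, \eqref{eq:poincare} and \eqref{eq:genkl}. So these $s$ contribute $O(1)$.

If $s\leq2T$ and $x\in\mathcal{A}$, then $4\pi|x|\sqrt s\leq T/20$. By \eqref{eq:smallx} and \eqref{eq:genkl}, the sums over $c$ in \eqref{eq:poincare} then add only $O(2^{-k}T^{1+\epsilon})$ to the coefficients of $P_k$. The diagonal terms in \eqref{eq:poincare} cancel exactly the terms of \eqref{eq:thetacoef} with $x\in\mathcal{A}$. Hence the left-hand side of \eqref{eq:approx} is
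\begin{equation}\label{eq:offaxis}
\ll1+\sum_{\fa}\sum_{s\leq2T}\sum_{2\leq k\leq2T}\Bigl|\sum_{\substack{x\in\Lambda'\setminus\mathcal{A}\\|x|^2=s}}\frac{\omega_\fa(x)}{|x|}U_{k-2}(\theta_x)\Bigr|^2.
\end{equation}

Divide $[0,\pi]$ into $\lceil\pi T\rceil$ equal intervals $J$, and put $\alpha_x:=\max(\sin\theta_x,1/T)$. For any finite collection of complex numbers $u_x$ we claim that
\begin{equation}\label{eq:cluster}
\sum_{2\leq k\leq2T}\Bigl|\sum_xu_xU_{k-2}(\theta_x)\Bigr|^2\ll T\sum_J\Bigl(\sum_{\theta_x\in J}\frac{|u_x|}{\alpha_x}\Bigr)^2.
\end{equation}
The angles with $\sin\theta_x<1/T$ lie in $O(1)$ intervals, and for them it suffices to note that $|U_{k-2}|\leq2T$. For the other angles, write $\sin((k-1)\theta_x)$ in terms of exponentials and majorize the sum over $k$ by Fej\'er weights. On opening the square we meet a kernel of size $O(T(1+T|\theta_x-\theta_y|)^{-2})$, which gives \eqref{eq:cluster}.

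For each $s$ we use \eqref{eq:cluster}, then Cauchy's inequality in every interval $J$, and then Lemma \ref{lem:band}. This bounds \eqref{eq:offaxis} by
\begin{equation*}
1+T^{1+\epsilon}\sum_{\substack{x\in\Lambda'\setminus\mathcal{A}\\0<|x|^2\leq2T}}\frac{1+\Delta_x}{|x|^2\alpha_x^2}.
\end{equation*}
If $\Delta_x>1$, the summand is at most $2/\Delta_x$. By \eqref{eq:tube} such points contribute $O(T^{3/2})$ to the sum. If $\Delta_x\leq1$, then $|x|>M$ and the summand is at most $2T^2|x|^{-2}$. By \eqref{eq:tube} such points contribute $O(T^2/M)$. Finally, $T^{3/2}\leq T^2/M$.
\end{proof}

We can now exhibit cancellation over the weight for an arbitrary centre $\xi$.

\begin{thm}\label{thm:theta}
Let $(n,N)=1$, $1\leq T\leq\sqrt n$, and let $g$ be admissible. Uniformly in $\xi\in S^3$ and $\psi\in\R$,
\begin{equation*}
\sum_{\substack{k\geq4\\k\ \mathrm{even}}}g(k/T)e^{ik\psi}a_{\Theta_k}(n)\ll n^{\epsilon}\bigl(T^{5/4}n^{1/8}+T^{7/4}\bigr).
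\end{equation*}
\end{thm}
\begin{proof}
For $T<8$ this is immediate from Lemma \ref{lem:norm} and \eqref{eq:thetacoef}. Let $T\geq8$, and let $M$ be as in Lemma \ref{lem:approx}. By \eqref{eq:deligne}, \eqref{eq:approx} and Cauchy's inequality, replacing $\Theta_k$ by $P_k$ changes the sum by $O(n^{\epsilon}T^2M^{-1/2})$.

The coefficient $a_{P_k}(n)$ is given by \eqref{eq:poincare}. There is no diagonal term, because $M^2<n$. Put $\theta:=\min(\theta_x,\pi-\theta_x)$. For even $k$,
\begin{equation*}
U_{k-2}(\theta_x)=\frac{\theta}{2\sin\theta}\int_{-1}^{1}(k-1)e^{i(k-1)\theta v}dv,
\end{equation*}
and the factor in front of the integral is bounded. For each $\fa$, $x$ and $v$ we apply Lemma \ref{lem:bessel} with $Y=4\pi|x|\sqrt n$, its hypothesis being supplied by \eqref{eq:genkl}. In view of \eqref{eq:tube},
\begin{equation*}
\sum_{k\ \mathrm{even}}g(k/T)e^{ik\psi}a_{P_k}(n)\ll n^{\epsilon}\sum_{x\in\mathcal{A}}\frac{T}{|x|}\left(\frac{|x|\sqrt n}{T}\right)^{1/2}\ll n^{1/4+\epsilon}(TM)^{1/2}.
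\end{equation*}
The choice $M=\min(T^{3/2}n^{-1/4},\sqrt T/1000)$ completes the proof.
\end{proof}

\section{Traces of Hecke operators}

For $f\in\mathcal{H}_k$ the adjoint square $L$-function is
\begin{equation}\label{eq:adjoint}
L(s,\Ad f)=\sum_{b=1}^{\infty}\frac{\gamma(b)}{b^s}\sum_{m=1}^{\infty}\frac{\chi(m)\lambda_f(m^2)}{m^s},
\end{equation}
where $\sum_b\gamma(b)b^{-s}=\zeta(2s)\prod_{p\mid\ell}(1+p^{-s})$. The numbers $\chi(m)\lambda_f(m^2)$ are real. The function \eqref{eq:adjoint} is entire, and it has a functional equation with conductor $\ell^2$ and gamma factors $\Gamma(\frac{s+1}2)\Gamma(s+k-1)$; see \cite{GJ,Sh}.

The Hecke relations, and the equality $|\lambda_f(p)|=1$ for $p\mid\ell$, give
\begin{equation*}
\sum_{r=1}^{\infty}\frac{|\lambda_f(r)|^2}{r^{s}}=\zeta(s)\sum_{m=1}^{\infty}\frac{\chi(m)\lambda_f(m^2)}{m^{s}}.
\end{equation*}
Computing the residue at $s=1$ by the Rankin--Selberg method, we get
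\begin{equation}\label{eq:weights}
w_fL(1,\Ad f)=C_\ell
\end{equation}
with a constant $C_\ell>0$ depending only on $\ell$.

The following mean value estimate is of a familiar type; compare \cite{LS}.

\begin{lem}\label{lem:meanvalue}
For $T\geq1$ and real $v$,
\begin{equation*}
\sum_{3\leq k\leq2T}\sum_{f\in\mathcal{H}_k}w_f|L(1/2+iv,\Ad f)|^2\ll T^{2+\epsilon}(1+|v|)^4.
\end{equation*}
\end{lem}
\begin{proof}
The analytic conductor is $O(T^2(1+|v|)^3)$. In the approximate functional equation \cite[Theorem~5.3, Proposition~5.4]{IK}, with test function $e^{z^2}$, we may therefore truncate both sums at $Y:=(T(1+|v|)^{3/2})^{1+\epsilon}$. Write the cut-off function as an integral over the line $\Re z=\epsilon$. Stirling's formula then bounds $L(1/2+iv,\Ad f)$ by
\begin{equation*}
1+Y^{\epsilon}\sum_{b}\frac{\gamma(b)}{b^{1/2+\epsilon}}\int_{\R}e^{-u^2/2}\Bigl|\sum_{m\leq Y/b}\frac{\chi(m)\lambda_f(m^2)}{m^{1/2+\epsilon+i(u+v)}}\Bigr|du.
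\end{equation*}
The series $\sum_b\gamma(b)b^{-1/2-\epsilon}$ converges. Now apply Cauchy's inequality, followed by Lemma \ref{lem:DI} for a sequence supported on the squares up to $Y^2$.
\end{proof}

\begin{thm}\label{thm:traces}
For $1\leq T\leq\sqrt n$, admissible $g$ and real $\psi$,
\begin{equation*}
\sum_{k\geq3}g(k/T)e^{ik\psi}\mathcal{T}_k(n)\ll T^{5/4}n^{1/8+\epsilon}.
\end{equation*}
\end{thm}
\begin{proof}
Deligne's bound gives $O(T^2n^{\epsilon})$, which suffices for $T\leq\max(8,n^{1/6})$. For larger $T$ put $M:=T^{3/2}n^{-1/4}\geq1$. Mellin inversion and a shift of the contour yield
\begin{multline*}
L(1,\Ad f)=\sum_{m=1}^{\infty}\frac{\chi(m)\lambda_f(m^2)}{m}W\left(\frac mM\right)\\
-\frac1{2\pi i}\int_{(-1/2)}L(1+s,\Ad f)\Gamma(s)M^sds,
\end{multline*}
where $W(y):=\sum_b\gamma(b)b^{-1}e^{-by}\ll e^{-y}$. We insert this into the identity
\begin{equation*}
C_\ell\mathcal{T}_k(n)=\sum_{f\in\mathcal{H}_k}w_fL(1,\Ad f)\lambda_f(n),
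\end{equation*}
which follows from \eqref{eq:weights}.

By Lemma \ref{lem:DI} the sum of all $w_f$ with $3\leq k\leq2T$ is $O(T^2)$. So Deligne's bound, Cauchy's inequality and Lemma \ref{lem:meanvalue} show that the integral contributes $O(n^{\epsilon}T^2M^{-1/2})$.

To the sum over $m$ we apply Lemma \ref{lem:petersson}. The diagonal term is present only for $m^2=n$ and contributes $O(T^2n^{-1/2})=O(T)$. By \eqref{eq:weil} and Lemma \ref{lem:bessel}, the other terms contribute
\begin{equation*}
\ll n^{\epsilon}\sum_{m=1}^{\infty}\frac{e^{-m/M}}{m}\,T\left(\frac{m\sqrt n}{T}\right)^{1/2+\epsilon}\ll n^{1/4+\epsilon}(TM)^{1/2}.
\end{equation*}
For our value of $M$ all three contributions are $O(T^{5/4}n^{1/8+\epsilon})$.
\end{proof}

\section{Short sums of class numbers}

For an integer $D$ let
\begin{gather*}
\rho_c(D):=\#\{x\Mod{2c}:\ x^2\equiv D\Mod{4c}\},\\
\upsilon_c(D):=\sum_{b\mid c}\mu(c/b)\rho_b(D),\qquad\mathscr{L}_D(s):=\zeta(2s)\sum_{c=1}^{\infty}\frac{\upsilon_c(D)}{c^s}.
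\end{gather*}
Suppose that $D=dl^2$, where $d$ is a negative fundamental discriminant. By \cite[Proposition~3]{Z} (see also \cite[Section~2]{SY}),
\begin{equation}\label{eq:factor}
\mathscr{L}_D(s)=L(s,\chi_d)\sum_{ab\mid l}\mu(a)\chi_d(a)a^{-s}b^{1-2s}.
\end{equation}
The class number formula takes the form
\begin{equation}\label{eq:cnf}
H(|D|)=\frac{\sqrt{|D|}}{\pi}\mathscr{L}_D(1)=H(|d|)\sum_{a\mid l}\mu(a)\chi_d(a)\sigma_1(l/a).
\end{equation}
In particular, $H(|D|)\ll|D|^{1/2+\epsilon}$.

When $n$ is a square, the next identity is contained in the proof of \cite[Lemma~4.1]{BF}. The computation given there works for every $n$.

\begin{lem}\label{lem:fourier}
For all integers $t$, $n$ and $c\geq1$,
\begin{equation*}
\upsilon_c(t^2-4n)=\frac1c\sum_{m\Mod{c}}S(m^2,n;c)e\left(\frac{mt}{c}\right).
\end{equation*}
\end{lem}
\begin{proof}
Open the Kloosterman sum as a sum over $xy\equiv1\Mod{c}$ and replace $m$ by $my$. The sum over $y$ becomes the Ramanujan sum $S(0,m^2+tm+n;c)$. So the right-hand side is
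\begin{equation*}
\sum_{b\mid c}\mu(c/b)\,\#\{m\Mod{b}:\ m^2+tm+n\equiv0\Mod{b}\}.
\end{equation*}
The substitution $x=2m+t$ identifies the last count with $\rho_b(t^2-4n)$.
\end{proof}

For $V>0$ and any $1/2\leq\beta<1$ we have $\mathscr{L}_D(1)=A_D(V)+R_D(V)$, where
\begin{gather}
A_D(V):=\sum_{b,c\geq1}\frac{\upsilon_c(D)}{b^2c}e^{-b^2c/V},\notag\\
R_D(V):=-\frac1{2\pi i}\int_{(\beta-1)}\mathscr{L}_D(1+s)\Gamma(s)V^sds.\label{eq:RD}
\end{gather}

\begin{lem}\label{lem:mainpart}
For $V\geq1$ and any interval $I\subset(-2\sqrt n,2\sqrt n)$,
\begin{equation*}
\sum_{t\in I}\chi(t)A_{t^2-4n}(V)=\delta_\chi\frac{\sigma_1(n)}{n}|I|+O\left((nV)^{\epsilon}\bigl(V^{1/2}+|I|V^{-1/2}\bigr)\right).
\end{equation*}
\end{lem}
\begin{proof}
The function $t\mapsto\chi(t)\upsilon_c(t^2-4n)$ has period $\ell c$. By Lemma \ref{lem:fourier} and \eqref{eq:weil}, its Fourier coefficients are $O(c^{-1/2+\epsilon}(n,c)^{1/2})$. Its mean value is $\delta_\chi S(0,n;c)/c$, since for $\ell>1$ the function is odd. Summing geometric progressions, we find
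\begin{equation*}
\sum_{t\in I}\chi(t)\upsilon_c(t^2-4n)=\delta_\chi|I|\frac{S(0,n;c)}{c}+O\bigl(c^{1/2+\epsilon}(n,c)^{1/2}\bigr).
\end{equation*}
After summation over $b$ and $c$ the error terms give $O(\tau(n)V^{1/2+\epsilon})$.

In the main term we replace $e^{-b^2c/V}$ by $1$. This costs $O(\tau(n)|I|V^{-1/2})$, because $|S(0,n;c)|\leq(n,c)$ and
\begin{equation*}
\sum_{b\geq1}b^{-2}\min(1,b^2c/V)\ll(c/V)^{1/2}.
\end{equation*}
It remains to use Ramanujan's formula $\zeta(2)\sum_cS(0,n;c)c^{-2}=\sigma_1(n)/n$.
\end{proof}

\begin{lem}\label{lem:sixth}
For $V\geq1$,
\begin{equation*}
\sum_{t^2<4n}|R_{t^2-4n}(V)|^6\ll n^{\epsilon}(1+nV^{-3}).
\end{equation*}
\end{lem}
\begin{proof}
Let $B_d(y):=\sum_{r\geq1}\chi_d(r)e^{-r/y}$. The derivative of $A_d(y)$ is $B_d(y)y^{-2}$, and $R_d(y)\to0$ as $y\to\infty$. Hence $R_d(Y)=\int_Y^{\infty}B_d(y)y^{-2}dy$. For $D=dl^2$, formulas \eqref{eq:factor} and \eqref{eq:RD} give
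\begin{equation*}
R_D(V)=\sum_{ab\mid l}\frac{\mu(a)\chi_d(a)}{ab}R_d\left(\frac{V}{ab^2}\right).
\end{equation*}
If $y\geq V/(ab^2)$, then $(ab)^{-1}\leq\min(1,\sqrt{y/V})$. Therefore, for $|D|\leq4n$,
\begin{equation*}
R_D(V)\ll n^{\epsilon}\Phi(d),\qquad\Phi(d):=\int_0^{\infty}\min\bigl(1,\sqrt{y/V}\bigr)|B_d(y)|\frac{dy}{y^2}.
\end{equation*}

If $t^2-4n=dl^2$, then $(t+l\sqrt d)/2$ is an algebraic integer of norm $n$. So a given $d$ arises from at most $6\tau(n)$ values of $t$. Let $\|\cdot\|_6$ be the $\ell^6$-norm over negative fundamental discriminants with $|d|\leq4n$. It suffices to show that
\begin{equation}\label{eq:Phi}
\|\Phi\|_6\ll n^{\epsilon}(1+n^{1/6}V^{-1/2}).
\end{equation}

Let $1\leq y\leq n^2$. Up to a negligible error, $B_d(y)^3$ is a character sum of length $y^3n^{\epsilon}$ whose coefficients are $O(n^{\epsilon})$ and do not depend on $d$. Lemma \ref{lem:HB} gives
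\begin{equation*}
\|B_d(y)\|_6\ll n^{\epsilon}\bigl((n+y^3)y^3\bigr)^{1/6}\ll n^{\epsilon}(n^{1/6}y^{1/2}+y).
\end{equation*}
For $y<1$ we have $B_d(y)\ll e^{-1/y}$. For $y>n^2$ we use the bound $|B_d(y)|\leq|d|$, which comes from partial summation. Minkowski's integral inequality now yields \eqref{eq:Phi}.
\end{proof}

From now on $\alpha:=5/6$ in the unconditional case, and $\alpha:=1/(3-2\beta)$ under hypothesis \eqref{eq:hyp}. In both cases $1/2\leq\alpha<1$.

\begin{thm}\label{thm:short}
Let $1\leq Y\leq4\sqrt n$. For any interval $I\subset(-2\sqrt n,2\sqrt n)$ of length at most $Y$,
\begin{equation*}
\sum_{t\in I}\chi(t)\mathscr{L}_{t^2-4n}(1)=\delta_\chi\frac{\sigma_1(n)}{n}|I|+O\bigl(n^{\epsilon}(Y^{\alpha}+n^{1/6})\bigr).
\end{equation*}
\end{thm}
\begin{proof}
Take $V=Y^{2\alpha}\geq Y$. Then the error in Lemma \ref{lem:mainpart} is $O(n^{\epsilon}Y^{\alpha})$. In the unconditional case, H\"older's inequality and Lemma \ref{lem:sixth} give
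\begin{equation*}
\sum_{t\in I}|R_{t^2-4n}(V)|\ll n^{\epsilon}Y^{5/6}(1+n^{1/6}V^{-1/2})=n^{\epsilon}(Y^{5/6}+n^{1/6}).
\end{equation*}
Under \eqref{eq:hyp}, formulas \eqref{eq:factor} and \eqref{eq:RD} bound the same sum by $n^{\epsilon}YV^{\beta-1}=n^{\epsilon}Y^{\alpha}$.
\end{proof}

\section{Asymptotic formulas}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $\nu$ be the sum of unit masses at the angles $\theta_x$, where $x\in\Lambda$ and $|x|^2=n$. In the notation of Lemma \ref{lem:smoothing}, we have $W_2=r_\Lambda(n)\ll n^{1+\epsilon}$. For odd $k$ the symmetry $x\mapsto-x$ gives $W_k=0$, while for even $k\geq4$ we have $W_k=\sqrt n\,a_{\Theta_k}(n)$. By Theorem \ref{thm:theta}, condition \eqref{eq:weylsums} holds with $\kappa=1$.

Note that
\begin{equation*}
F_{\phi-1/K,K}\leq F_\phi\leq F_{\phi+1/K,K},
\end{equation*}
where the minorant is read as $0$ if $\phi<1/K$ and the majorant as $1$ if $\phi>\pi-1/K$. The integrals of both functions against $\ST$ are $\ST([0,\phi])+O(1/K)$. Lemma \ref{lem:smoothing} now gives
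\begin{equation*}
\nu([0,\phi])-r_\Lambda(n)\ST([0,\phi])\ll n^{\epsilon}\left(\frac nK+n^{5/8}K^{1/4}+n^{1/2}K^{3/4}\right).
\end{equation*}
For $K=n^{2/7}$ the three terms in brackets are $n^{5/7}$, $n^{39/56}$ and $n^{5/7}$.
\end{proof}

To treat finite fields, put
\begin{equation*}
\delta:=\frac{2\alpha+1}{8\alpha+2},\qquad\Sigma_\chi(n,\phi):=\sum_{\substack{t^2<4n\\\theta_t\leq\phi}}\chi(t)H(4n-t^2).
\end{equation*}
Thus $\delta=4/13$ unconditionally and $\delta=(5-2\beta)/(14-4\beta)$ under \eqref{eq:hyp}. In both cases $\delta\leq1/3$.

\begin{lem}\label{lem:classsum}
For $\ell\mid n$ and $0\leq\phi\leq\pi$,
\begin{equation*}
\Sigma_\chi(n,\phi)=2\delta_\chi\sigma_1(n)\ST([0,\phi])+O(n^{1-\delta+\epsilon}).
\end{equation*}
\end{lem}
\begin{proof}
Let $\nu$ be the measure with mass $\chi(t)H(4n-t^2)$ at $\theta_t$ for each $t^2<4n$. By Lemma \ref{lem:ES} and Theorem \ref{thm:traces}, it satisfies \eqref{eq:weylsums} with $\kappa=0$, and $W_2=2\delta_\chi\sigma_1(n)+O(n^{1/2+\epsilon})$. So for $1\leq K\leq n^{1/3}$,
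\begin{equation*}
\int F_{\phi,K}\,d\nu=2\delta_\chi\sigma_1(n)\int F_{\phi,K}\,d\ST+O(n^{5/8+\epsilon}K^{1/4}).
\end{equation*}

Consider the function
\begin{equation*}
G(t):=\frac{\sqrt{4n-t^2}}{\pi}\,(F_\phi-F_{\phi,K})(\theta_t),\quad|t|\leq2\sqrt n.
\end{equation*}
It is supported on an interval of length at most $4\sqrt n/K$. Its supremum and its total variation are $O(\sqrt n)$, and its integral is $2n\int(F_\phi-F_{\phi,K})d\ST$. By \eqref{eq:cnf}, Theorem \ref{thm:short} and partial summation,
\begin{multline*}
\int(F_\phi-F_{\phi,K})\,d\nu=\sum_{t^2<4n}\chi(t)\mathscr{L}_{t^2-4n}(1)G(t)\\
=2\delta_\chi\sigma_1(n)\int(F_\phi-F_{\phi,K})\,d\ST+O\left(n^{1/2+\epsilon}\left(\frac{\sqrt n}{K}\right)^{\alpha}+n^{2/3+\epsilon}\right).
\end{multline*}
We add the two formulas and take $K=n^{(4\alpha-1)/(8\alpha+2)}$.
\end{proof}

\begin{lem}\label{lem:ordinary}
For any power $q$ of a prime $p$ and $0\leq\phi\leq\pi$,
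\begin{equation*}
\Sigma^*(q,\phi):=\sum_{\substack{t^2<4q,\ p\nmid t\\\theta_t\leq\phi}}H(4q-t^2)=2q\,\ST([0,\phi])+O(q^{1-\delta+\epsilon}).
\end{equation*}
\end{lem}
\begin{proof}
Write $\Sigma_1$ for $\Sigma_\chi$ with $\ell=1$. If $q=p$, the condition $p\nmid t$ removes $O(1)$ terms of size $O(q^{1/2+\epsilon})$ from $\Sigma_1(q,\phi)$, and Lemma \ref{lem:classsum} applies.

Let $p^2\mid q$ and $t=pt'$. If $q\nmid t^2$, the roots of $X^2-tX+q$ have different $p$-adic valuations, so $p$ splits in the field that they generate. The Euler factor at $p$ of the last sum in \eqref{eq:cnf} is then the $p$-part of $l$. This shows that
\begin{equation*}
H(4q-t^2)=pH(4q/p^2-t'^2).
\end{equation*}
There are $O(1)$ values of $t$ with $q\mid t^2$, and for them both sides are $O(q^{1/2+\epsilon})$. Consequently,
\begin{equation*}
\Sigma^*(q,\phi)=\Sigma_1(q,\phi)-p\,\Sigma_1(q/p^2,\phi)+O(q^{1/2+\epsilon}).
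\end{equation*}
Now apply Lemma \ref{lem:classsum} twice, noting that $\sigma_1(q)-p\sigma_1(q/p^2)=q+1$ and $p(q/p^2)^{1-\delta}\leq q^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:birch} and \ref{thm:conditional}]
It is enough to consider the intervals $[0,\phi]$ and to assume that $q\geq5$.

By Deuring's theorem (see \cite{KP}), the curves $E/\F_q$ with Frobenius trace $t$, counted with the weights $1/\#\Aut E$, have total weight $H(4q-t^2)/2$ whenever $p\nmid t$ and $t^2<4q$. The remaining curves are supersingular. If $q=p$, their total weight is $H(4p)/2$. If $p^2\mid q$, it is $O(p)=O(\sqrt q)$, since there are $O(p)$ supersingular $j$-invariants and each $j\in\F_q$ has weight $1$. Hence
\begin{equation*}
\mu_q([0,\phi])=\frac{\Sigma^*(q,\phi)}{2q}+O(q^{-1/2+\epsilon})=\ST([0,\phi])+O(q^{-\delta+\epsilon})
\end{equation*}
by Lemma \ref{lem:ordinary}.

Finally, let $(p,\ell)=(2,4)$ or $(3,3)$. By the theorems of Lachaud and Wolfmann \cite{LW} and of Katz and Livn\'e \cite{KL}, the values of $\Kl_q$ are the integers $t\equiv-1\Mod{\ell}$ with $t^2<4q$, and the value $t$ is taken $H(4q-t^2)$ times. The Kronecker class number used in these papers agrees here with that of Hurwitz, because $p$ splits in $\mathbf{Q}(\sqrt{t^2-4q})$, which excludes $d=-3$ and $d=-4$.

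For $p\nmid t$ the condition $t\equiv-1\Mod{\ell}$ is detected by $(1-\chi(t))/2$. By Lemmas \ref{lem:classsum} and \ref{lem:ordinary},
\begin{equation*}
\nu_q([0,\phi])=\frac{\Sigma^*(q,\phi)-\Sigma_\chi(q,\phi)}{2(q-1)}=\ST([0,\phi])+O(q^{-\delta+\epsilon}).\qedhere
\end{equation*}
\end{proof}

\end{document}
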